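# The Capacity Region of an Open Set of Discrete Degraded Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity region of every discrete degraded interference channel (DDIC) that is close to a nondegenerate channel of the type studied by Benzel and by Liu and Ulukus. The channel itself needs no symmetry. Rate splitting achieves the region, which can be strictly larger than the region obtained by treating interference as noise and strictly smaller than the region with cooperating encoders. The converse is a new single-letter outer bound that holds for all DDICs. We also characterize, among all DDICs, those for which encoder cooperation is useless: they are exactly the channels for which treating interference as noise attains the cooperative region.

## I. Introduction

Wireless links that share a band disturb one another. Each receiver must decide whether to ignore the unwanted signal, decode it, or decode part of it. The two-user interference channel (IC) is the smallest model in which this choice arises. Its capacity region is known under strong interference [3], for a class of deterministic channels [4], and for a few symmetric families. The Han–Kobayashi scheme [5] is optimal in these cases, but not in general [6].

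In a DDIC, the output $Z$ of receiver 2 is a noisy version of the output $Y$ of receiver 1. Benzel [1] found the capacity region of additive DDICs. Liu and Ulukus [2] extended his result to a class defined by five structural conditions, for which they showed that encoder cooperation is useless. Liu and Goldsmith [7] solved a related class of one-sided channels. In all three works, one input distribution of user 2 maximizes the entropy of $Z$ whatever user 1 sends. An arbitrarily small change in the transition probabilities can destroy this property. This leaves two questions: what is the capacity region once the symmetry is lost, and exactly when is cooperation useless?

We give three results.

1. We prove a single-letter outer bound for all DDICs (Theorem 1).
2. On a whole neighborhood of each nondegenerate symmetric channel, this bound meets the rate-splitting region (Theorem 2). For suitable alphabets, the neighborhood is open in the space of all two-user ICs.
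3. For every DDIC, cooperation is useless if and only if treating interference as noise attains the cooperative region (Theorem 3).

The closest earlier converses are those of Polyanskiy and Wu [8], who settled corner points for Gaussian and certain discrete additive channels, and the auxiliary-receiver bounds of Gohari and Nair [9]. Qu et al. [10] recently proved a local stability result for treating interference as noise. Their result concerns the sum capacity. Ours concerns the entire region, in a regime where treating interference as noise can be suboptimal.

Our main tool is related to Austin's theorem [11] that a distribution with small dual total correlation is close to a mixture of product distributions. An exact converse needs more, because the approximation error must be paid for by the part of the correlation that the mixing variable leaves unused. Lemma 1 provides this.

## II. System Model

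Transmitter $k\in\{1,2\}$ encodes a uniform message into $X_k^n$, and the two messages are independent. Receiver 1 decodes the first message from $Y^n$, and receiver 2 decodes the second from $Z^n$. All alphabets are finite, and logarithms are natural. The capacity region $\mathcal C$, under vanishing average error, depends only on the two marginal channels. We may therefore assume
$$p(y,z|x_1,x_2)=p(y|x_1,x_2)\,p'(z|y).$$

Let $T_b$ be the column-stochastic matrix of $p(y|x_1,b)$, and let $T'$ be that of $p'(z|y)$. Put $S_b=T'T_b$, and $S_p=\sum_b p(b)S_b$ for a distribution $p$ on $\mathcal X_2$. Let $s=|\mathcal X_1|$. We identify the letters of $\mathcal X_1$ with the unit vectors $\mathbf e_1,\dots,\mathbf e_s$ of $\mathbb R^s$. We write $\Delta$ for the probability simplex, $\mathbf u$ for the uniform distribution, and $|\cdot|$ for the Euclidean norm.

For $\mu\ge0$, let $C(\mu)=\max_{\mathcal C}(\mu R_1+R_2)$. For $X_1\sim m\in\Delta$, define
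$$f_b(m)=\mu I(X_1;Y|X_2=b)-H(Z|X_2=b).\tag{1}$$

The channels at the centers of our neighborhoods satisfy the following conditions.

1. For every $m$, neither $I(X_1;Y|X_2=b)$ nor $H(Z|X_2=b)$ depends on $b$. We then write $f$ for $f_b$.
2. There are distributions $p^*$ and $r$ such that every column of $S_{p^*}$ equals $r$, and $-\sum_z S_b(z|x_1)\log r(z)=H(r)$ for all $x_1,b$.
3. The entries of $T_b$ and $T'$ are positive, and each $S_b$ has linearly independent columns.
4. Let $\mu\in[0,1]$, and let $m^*$ maximize $f$ on $\Delta$. Call a letter $j$ *tight* if the derivative of $f$ at $m^*$ in the direction $\mathbf e_j-m^*$ is zero. Then the Hessian of $f$ at $m^*$ is negative semidefinite on the zero-sum vectors supported on tight letters.

Conditions 1 and 2 follow from the first four conditions of [2], with $p^*$ uniform and $r=T'\mathbf u$. Condition 1 is derived in [2, Section IV]. For condition 2, uniform $X_2$ makes $Y$ uniform, and input symmetry makes $-\sum_zp'(z|y)\log r(z)$ independent of $y$. The fifth condition of [2] is not needed.

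Conditions 3 and 4 exclude degenerate cases. Condition 4 holds whenever at most one tight letter lies outside the support of $m^*$. In that case, for every vector $v$ in question, $v$ or $-v$ is a feasible direction with zero first derivative. In particular, condition 4 always holds when $s=2$.

Theorems 1 and 3 use none of these conditions.

## III. The Outer Bound (Converse)

Choose $\kappa\in[0,1]$ such that, for every $b$, some stochastic matrix $K_b$ satisfies
$$K_bS_b=\kappa I+(1-\kappa)\mathbf u\mathbf 1^{\mathsf T}.\tag{2}$$
The choice $\kappa=0$ is always possible. If each $S_b$ has independent columns, take a left inverse $\Lambda_b$ whose columns sum to one, and put $K_b=\kappa\Lambda_b+(1-\kappa)\mathbf u\mathbf 1^{\mathsf T}$. This matrix is stochastic for small $\kappa>0$. Since $\Lambda_b$ can be chosen continuously, one such $\kappa$ serves all nearby channels.

For $c\ge0$, define the penalized envelope
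$$f_b^{c}(m)=\max_{M:\,EM=m}E\big[f_b(M)-c|M-m|^2\big],\tag{3}$$
where $M$ is a random element of $\Delta$. This is the upper concave envelope of $f_b-c|\cdot|^2$, plus $c|m|^2$. Hence it is continuous, and $f_b^c\ge f_b$.

**Theorem 1.** *For every DDIC, every $\mu\in[0,1)$ and every $0\le c\le\kappa^2(1-\mu)^2/1500$,*
$$C(\mu)\le \max_{p,\,N}\Big\{\mu H(S_pEN)+(1-\mu)EH(S_pN)+\sum_bp(b)\,Ef_b^c(N)\Big\},\tag{4}$$
*where $p$ is a distribution on $\mathcal X_2$ and $N$ is a random element of $\Delta$.*

By Carathéodory's theorem, the maximum is attained by an $N$ with at most $s+1$ values.

### A. A Decomposition Lemma

Write $W_{\setminus i}$ for $(W_j)_{j\ne i}$. The dual total correlation of $W^n$ given $F$ is
$$\mathsf D(W^n|F)=H(W^n|F)-\sum_iH(W_i|W_{\setminus i},F).$$
Fix any ordering of the coordinates, and let $\mathrm{pre}(i)$ be the set of coordinates before $i$. The chain rule gives
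$$\mathsf D(W^n|F)=\sum_iI(W_i;W_{\setminus i}|W_{\mathrm{pre}(i)},F).\tag{5}$$
Placing a set $A$ last in the ordering shows that
$$I(W_A;W_{A^c}|F)\le\mathsf D(W^n|F).\tag{6}$$
If $W$ takes values among the unit vectors, Pinsker's inequality gives
$$E\big|E[W|F,F']-E[W|F]\big|^2\le I(W;F'|F).\tag{7}$$

**Lemma 1.** *Let $W^n$ take values in $\{\mathbf e_1,\dots,\mathbf e_s\}^n$, and let $0<t\le1/50$. There is a finite-valued $U=(U_1,\dots,U_n)$, generated from $W^n$, such that $U_i=E[W_i|U]$ and the quantities*
$$d=\mathsf D(W^n|U),\qquad e=\sum_iE\big|E[W_i|W_{\setminus i},U]-U_i\big|^2,\qquad \ell=\sum_iI(U;W_i|W_{\setminus i})$$
*satisfy*
$$e\le 5d/t,\qquad \ell\le5t^2e.\tag{8}$$

*Proof.* We take $U$ from a maximum-likelihood Gaussian mixture, using the optimality conditions of Lindsay [12].

Regard $W=W^n$ as a vector in $\mathbb R^{ns}$, and put $k_u(w)=\exp(-t|w-u|^2/2)$. Choose a distribution $\pi$ on $\mathbb R^{ns}$ that maximizes $E\log q(W)$, where $q=\int k_u\,d\pi(u)$. Restricted to the values of $W$, the functions $k_u$ together with $0$ form a compact set. Hence a maximizer with finite support exists. Moving $\pi$ toward a point mass shows that
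$$g(u):=E[k_u(W)/q(W)]\le1\quad\text{for all }u,$$
with equality on the support of $\pi$.

Define $P(u|w)=\pi(u)k_u(w)/q(w)$. Then $U\sim\pi$. For $u$ in the support of $\pi$, the inequality $g(u+\theta/t)\le1$ reads
$$E\big[\exp(\theta\cdot(W-u))\,\big|\,U=u\big]\le\exp\big(|\theta|^2/2t\big)\qquad\text{for all }\theta.\tag{9}$$
Differentiating at $\theta=0$ gives $E[W|U]=U$.

*The bound on $e$.* Order the coordinates by independent uniform times in $[0,1]$, and let $A$ consist of those with time at most $1/2$. Put $L_i=E[W_i|W_{\setminus i},U]$, and $L_i^A=E[W_i|W_{A\setminus i},U]$ for each fixed $A$. By orthogonality,
$$e=\sum_iE|L_i-L_i^A|^2+\sum_iE|L_i^A-U_i|^2,\tag{10}$$
where the expectations also average over $A$.

The event $i\in A$ has probability $1/2$ and is independent of $A\setminus i$. On this event, $\mathrm{pre}(i)\subseteq A\setminus i$. So (5) and (7) bound the first sum in (10) by $2d$.

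By the same independence, the second sum equals $2E\sum_{i\notin A}|L_i^A-U_i|^2$. By (9) and the variational formula for relative entropy, any distribution that shifts the mean of $W_{A^c}$ by $v$ has relative entropy at least $t|v|^2/2$ from the law of $W_{A^c}$ given $U=u$. With (6), the second sum is therefore at most
$$\frac4t\,E\,I(W_A;W_{A^c}|U)\le\frac{4d}t.$$
Thus $e\le(2+4/t)d\le5d/t$.

*The bound on $\ell$.* Let $U'$ be a copy of $U$ that is conditionally independent of $U$ given $W$. Put $a=E|U-U'|^2$.

Given $W_{\setminus i}$ and $U=u$, the law of $W_i$ is proportional to $\exp(t\,u_i\cdot w_i)$ times a weight that does not depend on $u$. The Jacobian of its mean in $u_i$ is $t$ times a covariance matrix of norm at most one. Hence, if $L_i'$ denotes $L_i$ with $U'$ in place of $U$,
$$|L_i-L_i'|\le t|U_i-U_i'|.$$
The triangle inequality through $L$ and $L'$ gives $\sqrt a\le2\sqrt e+t\sqrt a$. So $a\le5e$.

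Let $W^{(i)}$ be $W$ with coordinate $i$ replaced by $\mathbf e_1$. The law $P(\cdot|W^{(i)})$ depends only on $W_{\setminus i}$. It is the tilt of $P(\cdot|W)$ by $\exp\xi_i$, where $\xi_i=t\,U_i\cdot(\mathbf e_1-W_i)$ and $|\xi_i|\le t$. Therefore
$$\begin{aligned}
I(U;W_i|W_{\setminus i})&\le E\,D_{\rm KL}\big(P(\cdot|W)\,\big\|\,P(\cdot|W^{(i)})\big)\\
&=E\log E\big[\exp(\xi_i-E[\xi_i|W])\,\big|\,W\big]\\
&\le E\,\mathrm{Var}(\xi_i|W)\;\le\;2t^2E\big|U_i-E[U_i|W]\big|^2,
\end{aligned}$$
where we used $\exp x\le1+x+x^2$ for $|x|\le1$. Since $\sum_iE|U_i-E[U_i|W]|^2=a/2$, summing over $i$ gives $\ell\le t^2a\le5t^2e$. ∎

### B. Single-Letterization with a Remainder

For a sequence of codes with vanishing error, Fano's inequality gives
$$nR_1\le I(X_1^n;Y^n|X_2^n)+o(n),\qquad nR_2\le I(X_2^n;Z^n)+o(n).\tag{11}$$

Generate $W_i$ by passing $Z_i$ through $K_{X_{2i}}$. By (2), $W^n$ is the output of one fixed channel with input $X_1^n$. Hence $(X_1^n,W^n)$ is independent of $X_2^n$. Define
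$$V_i=(X_2^n,\,Y^{i-1},\,Z_{\setminus i},\,W_{\setminus i}),\qquad P_i=E[X_{1i}|V_i].$$

The variables $Z^{i-1}$ and $W_{\setminus i}$ are generated from $(X_2^n,Y^{i-1},Z_{i+1}^n)$ using independent noise. Including them in $V_i$ therefore does not change the conditional law of $(X_{1i},Y_i,Z_i)$. Telescoping $H(Y^i,Z_{i+1}^n|X_2^n)$, as in the Csiszár sum identity [13], gives
$$H(Y^n|X_2^n)-H(Z^n|X_2^n)=\sum_i\big[H(Y_i|V_i)-H(Z_i|V_i)\big].$$
Consequently,
$$\mu I(X_1^n;Y^n|X_2^n)-H(Z^n|X_2^n)=\sum_iEf_{X_{2i}}(P_i)-(1-\mu)\Pi,\tag{12}$$
where
$$\Pi=H(Z^n|X_2^n)-\sum_iH(Z_i|V_i).\tag{13}$$

The usual converse discards the nonnegative term $\Pi$. We bound it from below instead. We have
$$\begin{aligned}
H(Z^n|X_2^n)&=H(W^n)+H(Z^n|W^n,X_2^n)-\sum_iH(W_i|Z_i,X_{2i}),\\
H(Z_i|V_i)&=H(W_i|V_i)+H(Z_i|W_i,V_i)-H(W_i|Z_i,X_{2i}).
\end{aligned}$$
Also, $H(Z^n|W^n,X_2^n)\ge\sum_iH(Z_i|W_i,V_i)$, because conditioning reduces entropy. Hence
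$$\Pi\ge H(W^n)-\sum_iH(W_i|V_i)=\mathsf D(W^n)+G,\qquad G:=\sum_iI(W_i;V_i|W_{\setminus i}).\tag{14}$$

### C. Proof of Theorem 1

Apply Lemma 1 to $W^n$ with $t=(1-\mu)/50$, using fresh randomness to generate $U$. Put
$$N_i=E[X_{1i}|U],\qquad M_i=E[X_{1i}|U,V_i],$$
and let $p_i$ be the law of $X_{2i}$. The pair $(X_1^n,U)$ is independent of $X_2^n$. So $N_i$ is independent of $X_{2i}$, and
$$E[M_i|U,X_{2i}]=N_i.\tag{15}$$

We first bound $H(Z^n)$. Let $\tilde U$ be drawn from the law of $U$ given $X_1^n$, independently of all other variables. By data processing and the definition of $\mathsf D$,
$$I(\tilde U;Z^n)\le I(U;X_1^n)\le I(U;W^n)=\mathsf D(W^n)-d+\ell.$$
Also, $H(Z_i|\tilde U)=EH(S_{p_i}N_i)$. Therefore
$$H(Z^n)\le\sum_i\big[\mu H(S_{p_i}EN_i)+(1-\mu)EH(S_{p_i}N_i)\big]+(1-\mu)\big[\mathsf D(W^n)-d+\ell\big].\tag{16}$$

Next we replace $P_i$ by $M_i$ in (12). Since $U$ is generated from $W^n$ and $V_i$ contains $W_{\setminus i}$,
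$$I(U;X_{1i}|V_i)\le I(U;W_i|V_i)\le I(U;W_i|W_{\setminus i}).\tag{17}$$
Write $f_b(m)$ as $\mu H(T_bm)$, plus the convex function $-H(S_bm)$, plus a linear function. By data processing, passing from $P_i$ to $M_i$ lowers the expected value of the first term by at most $\mu I(U;X_{1i}|V_i)$. It does not lower that of the other two. Hence
$$\sum_iEf_{X_{2i}}(P_i)\le\sum_iEf_{X_{2i}}(M_i)+\mu\ell.\tag{18}$$

When (12), (14), (16) and (18) are combined with (11), the terms $\mathsf D(W^n)$ cancel. What remains is
$$\begin{aligned}
n(\mu R_1+R_2)\le{}&\sum_i\big[\mu H(S_{p_i}EN_i)+(1-\mu)EH(S_{p_i}N_i)+Ef_{X_{2i}}(M_i)\big]\\
&-\big[(1-\mu)(d+G)-\ell\big]+o(n).
\end{aligned}\tag{19}$$
By (8), $\ell\le25td=(1-\mu)d/2$ and $d\ge te/5$. So
$$(1-\mu)(d+G)-\ell\ge(1-\mu)\Big(\frac d2+G\Big)\ge\frac{(1-\mu)^2}{500}(e+G).\tag{20}$$

It remains to compare $e+G$ with the distance from $M_i$ to $N_i$. Use the norm $\|F\|^2=\sum_iE|F_i|^2$, and consider the sequence
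$$\kappa M_i+(1-\kappa)\mathbf u,\quad E[W_i|V_i],\quad E[W_i|W_{\setminus i}],\quad E[W_i|W_{\setminus i},U],\quad U_i.$$
Here $E[W_i|V_i]=\kappa P_i+(1-\kappa)\mathbf u$. By (7) and (17), the four successive distances are at most $\sqrt\ell$, $\sqrt G$, $\sqrt\ell$ and $\sqrt e$. Since $N_i$ is the best mean-square approximation of $M_i$ by a function of $U$,
$$\kappa^2\|M-N\|^2\le\big(2\sqrt\ell+\sqrt G+\sqrt e\big)^2\le3(e+G),\tag{21}$$
where the last step uses $\ell\le5t^2e$.

By (20) and (21), the bracket subtracted in (19) is at least $c\sum_iE|M_i-N_i|^2$. By (3) and (15),
$$E\big[f_{X_{2i}}(M_i)-c|M_i-N_i|^2\big]\le\sum_bp_i(b)Ef_b^c(N_i).$$
Each of the $n$ summands is now at most the right side of (4). Dividing by $n$ and letting $n\to\infty$ proves the theorem. ∎

## IV. An Achievable Region

Let $\mathcal R$ be the closed convex hull of the nonnegative rate pairs satisfying
$$R_1\le I(U;Z)+I(X_1;Y|U,X_2),\qquad R_2\le I(X_2;Z|U)\tag{22}$$
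for some $p(u,x_1)p(x_2)$. Here $U$ is a single-letter auxiliary variable, and $|\mathcal U|\le s+2$ suffices.

This region is achieved by a special case of the scheme of [5]. Transmitter 1 uses a superposition code with cloud centers $U^n$. Receiver 2 decodes $U^n$ and then $X_2^n$. Receiver 1 passes its output through $T'$, does the same, and then decodes $X_1^n$. Hence $\mathcal R\subseteq\mathcal C$.

Let $\mathcal R_0$ be the region obtained when $U$ is constant. It corresponds to treating interference as noise at receiver 2.

With $N=E[X_1|U]$, the maximum of $\mu R_1+R_2$ over $\mathcal R$ is
$$R(\mu)=\max_{p,\,N}\Big\{\mu H(S_pEN)+(1-\mu)EH(S_pN)+\sum_bp(b)\,Ef_b(N)\Big\}.\tag{23}$$
This differs from (4) only in having $f_b$ in place of $f_b^c$. Thus $C(\mu)=R(\mu)$ whenever some maximizer of (4) satisfies $f_b^c(N)=f_b(N)$ almost surely, for every $b$.

## V. The Capacity Region

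### A. Channels Near a Symmetric Channel

**Theorem 2.** *Suppose that a DDIC satisfies conditions 1–4. Then there is an $\varepsilon>0$ such that $\mathcal C=\mathcal R$ for every DDIC on the same alphabets whose matrices $T_b,T'$ are entrywise within $\varepsilon$ of the given ones.*

*Proof.* It suffices to show that $C(\mu)\le R(\mu)$ for all $\mu\ge0$.

*Large weights.* The entries of $T'$ are positive. So there is an $\eta<1$ such that every nearby $T'$ is a mixture of a constant channel, with weight $1-\eta$, and some other channel. By convexity of mutual information in the channel, and data processing,
$$I(Z_i;Z^{i-1}|X_2^n)\le\eta\,I(Y_i;Y^{i-1}|X_2^n).$$
For $\mu\ge\eta$, it follows that
$$\mu I(X_1^n;Y^n|X_2^n)-H(Z^n|X_2^n)\le\sum_iEf_{X_{2i}}(EX_{1i}).$$
Adding $H(Z^n)\le\sum_iH(Z_i)$ gives $C(\mu)\le R(\mu)$, with $N$ constant.

*Small weights.* By condition 3, one constant $c>0$ is admissible in Theorem 1 for all nearby channels and all $\mu\le\eta$.

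Suppose that the theorem fails. Then there are channels converging to the given one, and weights $\mu_k\to\mu\le\eta$, for which the right side $O_k$ of (4) exceeds (23). We mark quantities of the $k$th channel with the index $k$, and pass to subsequences freely. Conditions 1 and 3 imply that $f_{k,b}\to f$ on $\Delta$, together with the first two derivatives, for every $b$.

Let $(p_k,N_k)$ attain $O_k$. Let $S_k$ be the matrix $S_{p_k}$ of the $k$th channel, and put $r_k=S_kEN_k$. Some value $m_k$ of $N_k$, of positive probability, must satisfy
$$f_{k,b}^c(m_k)>f_{k,b}(m_k)\quad\text{for some }b.\tag{24}$$
Define
$$a_k(m)=-\mu_k\sum_z(S_km)(z)\log r_k(z)+(1-\mu_k)H(S_km),\qquad g_k=\sum_bp_k(b)f_{k,b}^c.$$
Moving the law of $N_k$ toward a point mass cannot increase (4). Hence $a_k+g_k\le O_k$ on $\Delta$, with equality at $m_k$.

We now locate $m_k$. Put $\tau=H(r)$ and $f^*=\max f$. By condition 2, every input distribution of the limiting channel gives
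$$H(Z)=\tau-D_{\rm KL}(P_Z\|r).$$
Using $p^*$ and a maximizer of $f$ in (4) shows that $O_k\ge\tau+f^*-o(1)$. On the other hand, $g_k\le f^*+o(1)$ uniformly. It follows that $\mu_kD_{\rm KL}(r_k\|r)\to0$.

All output probabilities are bounded away from zero. So the first term of $a_k$, which is linear in $m$, tends to $\mu\tau$ uniformly on $\Delta$. The equality $a_k(m_k)+g_k(m_k)=O_k$ then forces
$$S_km_k\to r,\qquad g_k(m_k)\to f^*.\tag{25}$$
Let $m_k\to m^*$. Since $c>0$, the second limit in (25) and definition (3) imply that $f(m^*)=f^*$. The first limit and condition 2 imply that the derivatives of $a_k$ along $\Delta$ tend to zero at any points converging to $m^*$.

Let $J$ be the set of tight letters at $m^*$, and write $m(J^c)=\sum_{j\notin J}m(j)$. Fix $j_0$ in the support of $m^*$. Let $\Gamma$ be the linear map that moves all mass outside $J$ to $j_0$. Then $\Gamma m^*=m^*$ and $|\Gamma v|\le\sqrt s\,|v|$. Put $m_k'=\Gamma m_k$.

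We claim that there is a $\gamma>0$ such that, for all large $k$, all $b$ and all $m\in\Delta$,
$$f_{k,b}(m)-c|m-m_k|^2\le f_{k,b}(m_k')+\nabla f_{k,b}(m_k')\cdot(\Gamma m-m_k')-\gamma\,m(J^c).\tag{26}$$

To prove this, choose $\delta,\gamma_0>0$ so that the following hold within distance $\sqrt s\,\delta$ of $m^*$, for large $k$.

- The derivative of $f_{k,b}$ in the direction $\mathbf e_j-\mathbf e_{j_0}$ is at most $-\gamma_0$ for every $j\notin J$. This is possible because these letters are not tight.
- The Hessian of $f_{k,b}$ is at most $2c/s$ on unit zero-sum vectors supported on $J$. This is possible by condition 4.

If $|m-m^*|\le\delta$, the first property gives $f_{k,b}(m)\le f_{k,b}(\Gamma m)-\gamma_0m(J^c)$. Taylor's formula at $m_k'$ and the second property then give (26) for any $\gamma\le\gamma_0$.

If $|m-m^*|>\delta$, the left side of (26) is at most $f^*-c\delta^2+o(1)$. Since $\nabla f(m^*)\cdot(\Gamma m-m^*)=0$, the right side is at least $f^*-\gamma-o(1)$. Both estimates are uniform in $m$. So (26) holds with $\gamma=\min(\gamma_0,c\delta^2/2)$.

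Now average (26) over any $M$ with mean $m_k$. The gradient term vanishes, and we obtain
$$f_{k,b}^c(m_k)\le f_{k,b}(m_k')-\gamma\,m_k(J^c).\tag{27}$$
Also, $a_k(m_k)\le a_k(m_k')+o(1)\,m_k(J^c)$, by the derivative estimate above. Hence
$$(a_k+g_k)(m_k)\le(a_k+g_k)(m_k')-(\gamma-o(1))\,m_k(J^c).$$
Since $m_k$ maximizes $a_k+g_k$, we must have $m_k(J^c)=0$ for large $k$. Then $m_k'=m_k$, and (27) contradicts (24). ∎

The proofs of Theorems 1 and 2 are unchanged if $T'$ depends on $b$, provided that (22) remains achievable. This is the case when $T_b$ does not depend on $b$, since then $I(U;Z)\le I(U;Y)$. Both theorems therefore also apply to one-sided channels in which $Z$ is generated from $(Y,X_2)$.

### B. When Cooperation Is Useless

If both encoders know both messages, the channel becomes a degraded broadcast channel. Its capacity region $\mathcal C_{\rm co}$ is known [13]. The maximum of $\mu R_1+R_2$ over this region is
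$$B(\mu)=\max_{p(v,x_1,x_2)}\big[\mu I(X_1,X_2;Y|V)+I(V;Z)\big].\tag{28}$$

**Theorem 3.** *For any DDIC, let $\mu\in[0,1)$ and $(R_1,R_2)\in\mathcal C$. Put*
$$\beta=\frac{B(\mu)-\mu R_1-R_2}{1-\mu},\qquad\rho=\sqrt{\beta\log s}.$$
*Then $\big((R_1-\rho)^+,(R_2-2\rho)^+\big)\in\mathcal R_0$. Moreover, $\mathcal C=\mathcal C_{\rm co}$ if and only if $\mathcal R_0=\mathcal C_{\rm co}$.*

In particular, a boundary point of $\mathcal C_{\rm co}$ supported by a weight $\mu<1$ is achievable without cooperation only if it lies in $\mathcal R_0$.

*Proof.* By (11) and (12),
$$n(\mu R_1+R_2)\le\sum_i\big[\mu I(X_{1i},X_{2i};Y_i|V_i)+I(V_i;Z_i)\big]-(1-\mu)\Pi+o(n).$$
Each summand is at most $B(\mu)$. Since $V_i$ contains $X_2^n$ and $Z_{\setminus i}$, we obtain
$$\mathsf D(Z^n|X_2^n)\le\Pi\le n\beta+o(n).\tag{29}$$

We now condition on a few coordinates, as in Ahlswede's wringing method [14] and in [11]. Write
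$$\mathsf T(Z_A|F)=\sum_{i\in A}H(Z_i|F)-H(Z_A|F).$$
Take a uniformly random ordering $i_1,\dots,i_n$. Let $h_k$ be the average, over orderings, of $H(Z_{i_{k+1}}|Z_{i_1},\dots,Z_{i_k},X_2^n)$. The sequence $h_k$ is nonincreasing, and
$$\sum_{k=0}^{n-1}(h_k-h_{n-1})=\mathsf D(Z^n|X_2^n).$$
For $0<\delta<1$, put $l=\lfloor\delta n\rfloor$ and $A=\{i_1,\dots,i_l\}$. Averaging over $A$ gives
$$E\,\mathsf T(Z_{A^c}|Z_A,X_2^n)=\sum_{k\ge l}(h_l-h_k)\le n(h_l-h_{n-1})\le\frac{\mathsf D(Z^n|X_2^n)}\delta.\tag{30}$$

For fixed $A$, let $F=(X_{1i})_{i\in A}$, so that $H(F)\le\delta n\log s$. Given $(F,X_2^n)$, the coordinates of $Z_A$ are independent of each other and of $Z_{A^c}$. Additional conditioning on $F$ increases $\mathsf T$ by at most $H(F)$. Thus
$$\mathsf T(Z^n|F,X_2^n)\le\mathsf T(Z_{A^c}|Z_A,X_2^n)+\delta n\log s.\tag{31}$$
Since $(X_1^n,F)$ is independent of $X_2^n$,
$$\begin{aligned}
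I(X_1^n;Y^n|X_2^n)&\le\sum_iI(X_{1i};Y_i|X_{2i},F)+\delta n\log s,\\
I(X_2^n;Z^n)\le I(X_2^n;Z^n|F)&\le\sum_iI(X_{2i};Z_i|F)+\mathsf T(Z^n|F,X_2^n).
\end{aligned}$$

The inputs remain independent given $(A,F,i)$, so this triple is a valid time-sharing variable. By (29)–(31), $\mathcal R_0$ contains a pair that loses at most $\delta\log s$ in $R_1$ and at most $\delta\log s+\beta/\delta$ in $R_2$. The same holds for $\delta\ge1$, taking $A=\{1,\dots,n\}$. The first assertion follows from the choice $\delta=\sqrt{\beta/\log s}$, or from its limit when $\beta=0$ or $s=1$.

For the second assertion, recall that $\mathcal R_0\subseteq\mathcal C\subseteq\mathcal C_{\rm co}$. Suppose that $\mathcal C=\mathcal C_{\rm co}$. The first assertion shows that $\mathcal R_0$ attains $B(\mu)$ for every $\mu<1$.

For $\mu\ge1$, the value $B(\mu)$ is attained at $(R^*,0)$, where $R^*=\max I(X_1,X_2;Y)$. This point lies in $\mathcal C$. By (11), $R^*$ is therefore at most the capacity of some $T_b$. So $(R^*,0)\in\mathcal R_0$, and $\mathcal R_0=\mathcal C_{\rm co}$. The reverse implication follows from the inclusions. ∎

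The restriction $\mu<1$ is needed in the statement about boundary points. Take $Y=Z=X_1+X_2 \bmod 3$, with $X_1\in\{0,1,2\}$ and $X_2\in\{0,1\}$. Multiple-access decoding achieves the cooperative boundary point $(\log\frac32,\log2)$. In $\mathcal R_0$, however, sum rate $\log3$ requires uniform $X_1$, and then $R_2=0$.

## VI. Examples

We give three examples to which Theorem 2 applies.

### A. Example 1

Consider Benzel's channel
$$Y=X_1\oplus X_2\oplus\Theta_1,\qquad Z=Y\oplus\Theta_2$$
over $\mathbb Z_s$. Let the independent noise variables have laws $\alpha_k\delta_0+(1-\alpha_k)\mathbf u$, with $0<\alpha_k<1$. Conditions 1–3 are immediate, with $p^*$ and $r$ uniform.

To check condition 4, put $y_0=(1-\alpha_1)/s$ and $z_0=(1-\alpha_2)/s$. Up to a constant, $f(m)=\sum_j\varphi(y_0+\alpha_1m(j))$, where
$$\varphi(y)=-\mu y\log y+(\alpha_2y+z_0)\log(\alpha_2y+z_0).$$
The sign of $\varphi''(y)$ is that of $\alpha_2(\alpha_2-\mu)y-\mu z_0$.

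If $\varphi''(y_0)>0$, then $\varphi$ is strictly convex on $[y_0,\infty)$. So no unused letter is tight, and condition 4 holds.

If $\varphi''(y_0)\le0$, take a zero-sum vector $v$ supported on tight letters. Replace its entries on the unused tight letters by their average. This does not decrease the Hessian form. The resulting vector, or its negative, is a feasible direction with zero first derivative, so the form is nonpositive.

Hence, for every $s$, all DDICs near this channel have capacity region $\mathcal R$.

### B. Example 2

The following perturbation shows that rate splitting is needed and that cooperation helps. Let all variables take the values $\pm1$, with
$$E[Y|x_1,x_2]=x_1(\alpha_1x_2+\varepsilon),\qquad E[Z|y]=\alpha_2y,\qquad 0<\alpha_1,\alpha_2<1.$$
For $\varepsilon=0$ this is Example 1. So $\mathcal C=\mathcal R$ for all small $\varepsilon>0$.

For the two values of $x_1$, the channels from $X_2$ to $Z$ are mirror images. They have the same capacity $C_2$ and the same optimal input. In each, the two conditional output laws have different entropies, so the optimal output is biased. The bias changes sign with $x_1$. Taking $U=X_1$ uniform in (22) therefore achieves $(I(X_1;Z),C_2)$, with $I(X_1;Z)>0$.

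In $\mathcal R_0$, the rate $R_2=C_2$ requires $I(X_1;X_2|Z)=0$. For each $z$, the $2\times2$ matrix $p(z|x_1,x_2)$ is nonsingular. Hence $X_1$ must be deterministic, and $R_1=0$.

Finally, cooperating encoders can fix $x_2=1$ and signal to receiver 2 through $x_1$. This gives a binary symmetric channel of capacity greater than $C_2$. Thus
$$\mathcal R_0\subsetneq\mathcal C=\mathcal R\subsetneq\mathcal C_{\rm co}.$$

### C. Example 3

Over $\mathbb Z_s$, let
$$Y=(Y',Y'')=(X_1\oplus\Theta_1,\;X_2\oplus\Theta_2),\qquad Z=Y'\oplus Y''\oplus\Theta_3,$$
with independent noise variables of the form used in Example 1. The function $f$ has the same form as there, and conditions 1–4 hold.

The $s^2\times s^2$ matrix of $p(y|x_1,x_2)$ is invertible. Consider any IC whose marginal matrices $Q_Y$ and $Q_Z$ are close to those of this channel. The matrix $Q_ZQ_Y^{-1}$ has column sums equal to one and is close to the positive matrix $T'$. It is therefore stochastic, and the IC is a DDIC covered by Theorem 2.

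Hence $\mathcal C=\mathcal R$ on a nonempty open subset of the space of all ICs with these alphabets. These channels do not have strong interference, since $I(X_1;Z|X_2)<I(X_1;Y|X_2)$ for uniform $X_1$.

## VII. Conclusion

We have determined the capacity region of all DDICs near a nondegenerate symmetric channel. The optimal scheme lets the weaker receiver decode part of the interference. We have also shown, for every DDIC, that encoder cooperation is useless exactly when two single-letter regions, $\mathcal R_0$ and $\mathcal C_{\rm co}$, coincide.

We have not determined the capacity region of a general DDIC. The radius in Theorem 2 comes from a compactness argument and is not quantified. For a particular channel, comparing (4) with (23) gives an explicit sufficient test for the optimality of rate splitting.

## References

[1] R. Benzel, "The capacity region of a class of discrete additive degraded interference channels," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

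[2] N. Liu and S. Ulukus, "The capacity region of a class of discrete degraded interference channels," in *Proc. Allerton Conf.*, 2006.

[3] M. H. M. Costa and A. El Gamal, "The capacity region of the discrete memoryless interference channel with strong interference," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[4] A. El Gamal and M. H. M. Costa, "The capacity region of a class of deterministic interference channels," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[5] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[6] C. Nair, L. Xia, and M. Yazdanpanah, "Sub-optimality of the Han–Kobayashi achievable region for interference channels," arXiv:1502.02589, 2015.

[7] N. Liu and A. J. Goldsmith, "Capacity regions and bounds for a class of Z-interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[8] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

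[9] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[10] X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489, 2026.

[11] T. Austin, "Multi-variate correlation and mixtures of product measures," *Kybernetika*, vol. 56, 2020.

[12] B. G. Lindsay, "The geometry of mixture likelihoods: A general theory," *Ann. Statist.*, vol. 11, 1983.

[13] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[14] R. Ahlswede, "An elementary proof of the strong converse theorem for the multiple-access channel," *J. Combin. Inform. System Sci.*, vol. 7, 1982.
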